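\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Jb}{\overline{\mathcal J}^d_{g,n}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
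\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}

\begin{document}

\title[Wall crossing between arbitrary stability conditions]{Wall crossing of universal Brill--Noether classes between arbitrary stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed graph formula for the difference between the universal Brill--Noether class $\w^r_d$ of one fine compactified universal Jacobian over $\Mb_{g,n}$, with $n>0$, and the pullback of the class of any other.

Abreu and Pagani computed this difference for $r=0$ and two polarizations separated by a single hyperplane. Here $r$ is arbitrary, and the two stability conditions need be neither adjacent nor induced by polarizations. The same formula computes the pullback of $\w^r_d$ along all rational Abel--Jacobi sections.
\end{abstract}

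\maketitle
\tableofcontents

\section{Introduction}

Fix $g\geq 0$ and $n\geq 1$ with $2g-2+n>0$, and a degree $d$. The universal Jacobian has many fine compactifications $\Jb(\sigma)$ over $\Mb_{g,n}$, one for each stability condition $\sigma$. The \emph{classical} conditions come from the polarizations of \cite{KP19}. There are others as soon as $g>0$ and $2g+n\geq 8$, see \cite{Fav}.

For $r\geq 0$ with $g-d+r>0$, the Thom--Porteous formula attaches to the locus of sheaves with at least $r+1$ sections the \emph{universal Brill--Noether class}
\[
\w^r_d(\sigma):=\Delta^r_d(-R^\bullet\pi_*\mathcal F_{\rm tau}),\qquad
\Delta^r_d(F):=\det\big(c_{g-d+r+j-i}(F)\big)_{0\leq i,j\leq r},
\]
where $\mathcal F_{\rm tau}$ is a tautological sheaf. Two compactifications are related by the rational identity map $\Id\colon\Jb(\sigma_1)\dashrightarrow\Jb(\sigma_2)$, which acts on Chow groups through the closure of its graph. The wall--crossing problem is to write
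\[
\w^r_d(\sigma_1)-\Id^*\w^r_d(\sigma_2)
\]
as an explicit sum of decorated boundary strata.

Abreu and Pagani \cite{AP} solved it when $r=0$ and $\sigma_1,\sigma_2$ are classical and lie on opposite sides of one hyperplane. Their formula cannot simply be iterated. The boundary terms created at one hyperplane would have to be carried across the next, and nonclassical conditions are never reached. In this paper we solve the problem for all $r$, $\sigma_1$ and $\sigma_2$.

Let $L$ be the tautological line bundle on the universal quasistable curve over $\Jb(\sigma_1)$. The resolved strata $f_\Gamma\colon\mathcal J_\Gamma\to\Jb(\sigma_1)$ are indexed by pairs $\Gamma=(G,D)$ of a quasistable graph $G=(V,E)$ and a multidegree. Each edge gives a conormal class $\Psi_e$, and each vertex gives a family of curves $\pi_v\colon C_v\to\mathcal J_\Gamma$.

A \emph{weighting} $(O,m)$ of a loopless graph is an acyclic orientation $O$ together with integers $m_e\geq0$ for $e\in E$. Write $P^+_e$ and $P_e^-$ for the branches of the node $e$ at its head $e^+$ and at its tail $e^-$, and set
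\begin{equation}\label{eq:Lm}
L^m_v:=L|_{C_v}\Big(\sum_{e^+=v}m_eP_e^+-\sum_{e^-=v}(m_e+1)P^-_e\Big),\qquad F_v^m:=-R^\bullet\pi_{v*}L^m_v .
\end{equation}
Let $\cT_v$ be formal line bundles with first Chern classes $t_v$, trivial at the vertex with the first marking. Put $y_e:=t_{e^+}-t_{e^-}$ and
\[
\Omega_O:=\sum_{(w_1,\dots,w_{|V|})}\ \prod_{i=1}^{|V|-1}\frac1{t_{w_{i+1}}-t_{w_i}},
\]
where the sum is over the orderings of $V$ in which all edges point forward.

\begin{theorem*}[Corollary~\ref{cor:BN}]
For any two stability conditions, $\w^r_d(\sigma_1)-\Id^*\w^r_d(\sigma_2)$ equals
\begin{equation}\label{eq:intro}
\sum_{\Gamma,O,m}\frac{(-1)^{|V|}}{|\Aut\Gamma|}\,f_{\Gamma*}\Res_{O,m}\Bigg(\Delta^r_d\Big(\sum_{v\in V}F^m_v\otimes\cT_v\Big)\,\Omega_O\prod_{e\in E}\frac{y_e}{(y_e-m_e\Psi_e)(y_e-(m_e+1)\Psi_e)}\Bigg).
\end{equation}
The sum is over the loopless $\Gamma$ with at least two vertices and over their weightings. Only finitely many terms are nonzero.
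\end{theorem*}

Here $\Res_{O,m}$ is an explicit sum of coefficient extractions in the variables $t_v$ (Definition~\ref{def:res}). It is the only ingredient that depends on $\sigma_2$. Our main result, Theorem~\ref{thm:main}, is more general: it applies to every characteristic class of torsion-free sheaves, and also to Abel--Jacobi sections.

The proof does not cross walls one at a time. We resolve $\Id$ by a toroidal modification, which we degenerate to a union of toric bundles over the strata. This reduces the theorem to an identity of rational functions on a single graph. Partial fractions reduce that identity to an inclusion--exclusion criterion for stability. For classical conditions the criterion is a statement about a convex function, and a linearity argument extends it to all conditions.

In {\bf Section~2} we fix notation, and in {\bf Section~3} we recall the compactified Jacobians. {\bf Section~4} contains the combinatorics, and {\bf Section~5} constructs the resolution and its degeneration. In {\bf Section~6} we prove the formula and work out some special cases.

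\subsection{Motivation and related work}
The case of the theta divisor is due to Kass--Pagani \cite{KP17}. The formula of \cite[Section~7]{AP} is first proved on an explicit nonsingular blowup and is then pushed forward. It is the pushed-forward formula that we generalize, and we make no claim about nonsingular resolutions.

Pagani--Ricolfi--van Zelm \cite{PRvZ} computed the pullback of $\w^r_d$ along the Abel--Jacobi sections that are morphisms. For rational sections, Molcho \cite{Mol} proved that the pullback is tautological, and deferred its calculation to future work with Abreu and Pagani. Corollary~\ref{cor:AJ} gives that calculation. A special case is the double ramification cycle \cite{HKP}, for which formulas of a different shape are known, see \cite{HMPPS,CH}.

For classical conditions, the subdivision that resolves the rational map is that of \cite{APa,HMPPS}. Piecewise polynomials decorated by classes on strata appear in \cite{PRSS}. The function $\Omega_O$ is due to Greene \cite{Gre}, and its interpretation by cones to \cite{BFLR}. For classical conditions, $\Res_{O,m}$ is a Jeffrey--Kirwan residue \cite{JK,BV}.

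\section{Notation and preliminaries}

We work over $\mathbb C$, and Chow groups have rational coefficients. We set $\chi:=d+1-g$ and $x_+:=\max(x,0)$. The symbol $\mathbf 1[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Graphs}
A graph $G=(V,E)$ is finite and connected, may have loops and multiple edges, and has a root $v_1$. The root of a dual graph is the vertex with the first marking. For $S\subseteq E$, the graph $G_S$ is obtained by contracting the edges outside $S$.

A partition $\Pi$ of $V$ is \emph{connected} if its parts induce connected subgraphs. An edge is \emph{inner} if its ends lie in the same part, and $G/\Pi$ is obtained by contracting the inner edges. The graphs $G/\Pi$ are exactly the loopless graphs $G_S$.

A set $\emptyset\ne W\subsetneq V$ is \emph{biconnected} if $\{W,W^c\}$ is a connected partition. An oriented edge $e$ runs from $e^-$ to $e^+$. If $T$ is a spanning tree with oriented edges and $e\in T$, then $W_{T,e}$ is the vertex set of the component of $T-e$ that contains $e^+$. It is biconnected.

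Let $\ft_G:=\{t\in\R^V:t_{v_1}=0\}\cong\R^V/\R$. Put $y_e:=t_{e^+}-t_{e^-}$ and $y_T:=\prod_{e\in T}y_e$. The hyperplanes $y_e=0$ cut $\ft_G$ into cones $K_O$ of dimension $|\Pi|-1$, indexed by the connected partitions $\Pi$ and the acyclic orientations $O$ of $G/\Pi$. The rays of $K_O$ are spanned by the indicator functions of the \emph{directed sets} of $O$. These are the biconnected sets of $G/\Pi$ that no edge leaves. In particular, every edge of $G/\Pi$ enters some directed set.

\subsection{Cones and rational functions}
The Laplace transform $K\mapsto\int_Ke^{-\langle\xi,x\rangle}d\xi$ extends to a linear map from the span of the indicator functions of rational polyhedral cones to rational functions. It kills cones of lower dimension and cones that contain a line \cite{Bar}.

For a full-dimensional pointed cone $\tau$, let $\ee(\tau)$ be the Laplace transform of the dual cone $\tau^\vee$. It is additive under subdivisions of $\tau$. For a simplicial cone $\{a_i\geq0\}$ it equals $|\det(a_i)|/\prod a_i$. Subdividing $K_O$, and then its dual, gives
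\begin{equation}\label{eq:Omega}
\Omega_O=\ee(K_O)=\sum_{T}\frac1{y_T},
\end{equation}
where $T$ runs over the spanning trees in a triangulation of $K_O^\vee$ with rays among the $y_e$.

We recall two facts about the fractions $1/y_T$ of a loopless graph, see \cite[Chapter~3]{OT}, \cite{Sze} and \cite{BV}.
\begin{itemize}
\item[(F1)] Their linear relations are generated by the following two kinds. Reversing an edge of $T$ changes the sign. If $H$ is a connected spanning subgraph with exactly one cycle $e_1,\dots,e_k$, cyclically oriented, then $\sum_i1/y_{H-e_i}=0$.
\item[(F2)] Orient and totally order $E$. Call a spanning tree $T=\{e_1<\dots<e_s\}$ \emph{unbroken} if no $e\notin T$ is the smallest edge of the cycle in $T+e$. Let $\Res_T$ take the coefficient of $1/y_T$ in the expansion in the region $|y_{e_1}|\gg\dots\gg|y_{e_s}|$. The fractions of the unbroken trees are a basis of the span of all the $1/y_T$, and the corresponding $\Res_T$ are the dual basis.
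\end{itemize}

On a toric variety, an integral piecewise linear function $\varphi$ defines a line bundle $\cO\langle\varphi\rangle$, locally generated by the monomial $x^\varphi$. The equivariant operational Chow ring is the ring of piecewise polynomials \cite{Pay}, normalized so that $\varphi=c_1(\cO\langle\varphi\rangle)$. Thus the coordinate hyperplanes of $\A^E$ have classes $-\ell_e$, where the $\ell_e$ are the coordinates of $\R^E$.

If $p$ is the toric modification of $\A^E$ given by a subdivision of $\R^E_{\geq0}$ with maximal cones $\tau$, the localization formula \cite{Bri} reads
\begin{equation}\label{eq:brion}
p_*h=\prod_{e\in E}\ell_e\cdot\sum_\tau h|_\tau\,\ee(\tau).
\end{equation}

\subsection{Families of curves and sheaves}
A \emph{quasistable} curve is obtained from a stable $n$-pointed curve of genus $g$ by replacing some nodes with a copy of $\mathbb P^1$, called \emph{exceptional}. A \emph{sheaf} on it will mean a rank~$1$ torsion-free sheaf $F$ with $\chi(F)=\chi$. Families of sheaves are flat. For a set $W$ of components, $F_W$ is the restriction of $F$ to $W$ modulo torsion.

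A \emph{test family} consists of a nonsingular irreducible Deligne--Mumford stack $B$ of finite type, a family $\pi\colon C\to B$ of quasistable curves, and a line bundle $L$ on $C$ of relative degree $d$. We require that, at each point of $B$, the smoothing parameters of the nodes be part of a system of local coordinates.

For a quasistable graph with a multidegree $\Gamma=(G,D)$, let $B_\Gamma$ parameterize the points of $B$ together with a contraction of their dual graph and multidegree to $\Gamma$. It is nonsingular, and it is empty for all but finitely many $\Gamma$. The map $f_\Gamma\colon B_\Gamma\to B$ is finite and unramified, of degree $|\Aut\Gamma|$ onto its image. Its conormal bundle is a sum of line bundles with classes $\Psi_e=\psi_e^++\psi_e^-$. Normalizing the nodes indexed by the edges of $G$ that are not loops gives families $\pi_v\colon C_v\to B_\Gamma$ with sections $P_e^\pm$.

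\section{Compactified Jacobians and universal Brill--Noether classes}

\subsection{Stability conditions}

\begin{definition}
A \emph{stability condition} on a graph is an integer valued function $\sigma$ on its biconnected sets such that
\begin{itemize}
\item[(S1)] $\sigma(W)+\sigma(W^c)=\chi+1$;
\item[(S2)] $\sigma(W_1)+\sigma(W_2)+\sigma(W_3)\in\{\chi+1,\chi+2\}$ for every partition of $V$ into three biconnected sets.
\end{itemize}
It is \emph{classical} if $\sigma(W)=\lceil\phi(W)\rceil$ for a general $\phi\in\R^V$ of total $\chi$. A sheaf is \emph{$\sigma$-stable} if $\chi(F_W)\geq\sigma(W)$ for all biconnected $W$.
\end{definition}

A stability condition induces one on every contraction and on every connected spanning subgraph. A \emph{universal} stability condition is a choice of a condition on each stable graph of type $(g,n)$, compatible with contractions and isomorphisms.

By \cite[Theorem~A]{Fav} and \cite[Theorem~A]{FPV}, the $\sigma$-stable sheaves on stable curves form a fine compactified universal Jacobian $\Jb(\sigma)$, and every fine compactified universal Jacobian arises in this way. It is a nonsingular proper Deligne--Mumford stack. A nondegenerate polarization of \cite{KP19} gives a classical condition after subtracting half the canonical multidegree.

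We extend $\sigma$ to quasistable graphs. For a nonseparating exceptional vertex $v$, set $\sigma(\{v\}):=1$ and $\sigma(\{v\}^c):=\chi$. For any other biconnected $W$, let $\sigma(W)$ be the value on the set of nonexceptional vertices of $W$, which is biconnected in the stabilization.

This extension satisfies (S1) and is compatible with contractions. In (S2), at most one $W_i$ is a single exceptional vertex, because exceptional vertices are not adjacent. If one is, then the sum equals $\chi+2$ by (S1). So (S2) holds as well.

\begin{lemma}[cf.\ \cite{EP,FPV}]\label{lem:stab}
Let $F$ be a family of $\sigma$-stable sheaves on quasistable curves, and let $\rho$ be the stabilization. Then $R^1\rho_*F=0$, and $\rho_*F$ is a family of $\sigma$-stable sheaves.
\end{lemma}

\begin{proof}
Vanishing of $R^1\rho_*$ on fibers implies that $\rho_*F$ is flat and commutes with base change \cite[Section~1]{Knu}. So we may consider a single curve.

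Let $Z$ be an exceptional curve. We claim that $\deg F_Z\geq0$, and that no nonzero section of $F$ is supported on $Z$. If $Z$ is nonseparating, these are the stability inequalities for $Z$ and $Z^c$. If $Z$ is separating, (S1) forces $F$ to be locally free of degree $0$ along $Z$. The claim implies that $R^1\rho_*F=0$ and that $\rho_*F$ is torsion-free.

Let $W$ be biconnected in the stable curve. Let $W'$ consist of $W$ and the exceptional curves with both ends on $W$. The kernel $K$ of $F\to F_{W'}$ has degree at least $-1$ on each exceptional curve in its support, so $R^1\rho_*K=0$. Moreover $\rho_*K$ is the kernel of $\rho_*F\to(\rho_*F)_W$. Hence $\chi((\rho_*F)_W)=\chi(F_{W'})\geq\sigma(W)$.
\end{proof}

\subsection{Brill--Noether classes}
A test family defines a rational map $\aj_L\colon B\dashrightarrow\Jb(\sigma)$. We use two examples.
\begin{enumerate}
\item Let $B=\Jb(\sigma_1)$, with its universal quasistable curve and its tautological line bundle, which has degree $1$ on exceptional curves. By \cite{EP}, $B$ is open in the stack of line bundles on prestable curves trivialized at the first marking. That stack is smooth over the stack of curves, so this is a test family. Here $\aj_L=\Id$.
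\item Let $B=\Mb_{g,n}$ and $L=\omega_\pi^k(\sum d_ip_i)$. Here $\aj_L$ is an Abel--Jacobi section.
\end{enumerate}

A \emph{characteristic class} $\gamma$ assigns to each family $F$ of sheaves on quasistable curves an operational Chow class $\gamma(F)$ of fixed codimension on the base, compatibly with pullback.

The main example is $\gamma(F)=\Delta^r_d(-R^\bullet\pi_*F)$. Being a Thom--Porteous determinant, it does not change when $F$ is tensored by a line bundle from the base. So $\w^r_d(\sigma)$ does not depend on the choice of $\mathcal F_{\rm tau}$.

\section{Combinatorial aspects of wall crossing}

In this section we fix $\Gamma=(G,D)$ and a stability condition $\sigma$ on $G$. We write $\Gamma_S$ for $G_S$ with the induced genera and multidegree.

\subsection{Stable flows}
Let $\chi_D(W)$ be the Euler characteristic on $W$ of a line bundle of multidegree $D$. A \emph{flow} is a real function $\theta$ on oriented edges that changes sign under reversal. An edge is \emph{integral} if $\theta_e\in\Z$. Set
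\[
\chi_\theta(W):=\chi_D(W)+\sum_{e\text{ entering }W}\lfloor\theta_e\rfloor,
\]
where each edge between $W^c$ and $W$ is oriented towards $W$. We call $\theta$ \emph{stable} if $\chi_\theta(W)\geq\sigma(W)$ for all biconnected $W$. The set $\Theta$ of stable flows is closed, and it is invariant under translation by $H_1(G,\Z)$.

One checks edge by edge that
\begin{equation}\label{eq:mod}
\chi_\theta(W)+\chi_\theta(W')=\chi_\theta(W\cup W')+\chi_\theta(W\cap W')+i(W,W'),
\end{equation}
where $i(W,W')$ counts the integral edges that join $W\setminus W'$ to $W'\setminus W$.

\begin{lemma}[cf.\ \cite{Viv}]\label{lem:restr}
Let $H$ be a connected spanning subgraph that contains the integral edges of $\theta$. If $\chi_\theta(W)\geq\sigma(W)$ for all $W$ that are biconnected in $H$, then $\theta$ is stable.
\end{lemma}

\begin{proof}
We add edges to $H$ one at a time. Let $W$ be biconnected in $H+e$ but not in $H$. Then $W$ or $W^c$ equals $W_1\sqcup W_2$, where the $W_i$ are biconnected in $H$ and are joined by no edge of $H$. We use \eqref{eq:mod}, (S1) and (S2). In the first case,
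\[
\chi_\theta(W)=\chi_\theta(W_1)+\chi_\theta(W_2)\geq\sigma(W_1)+\sigma(W_2)\geq\chi+1-\sigma(W^c)=\sigma(W).
\]
In the second case,
\[
\chi_\theta(W)=\chi_\theta(W_1^c)+\chi_\theta(W_2^c)-\chi\geq\chi+2-\sigma(W_1)-\sigma(W_2)\geq\sigma(W).\qedhere
\]
\end{proof}

In particular, a flow that is integral exactly on a spanning tree $T$ is stable if and only if
\begin{equation}\label{eq:tree}
\chi_\theta(W_{T,e})=\sigma(W_{T,e})\quad\text{for all }e\in T.
\end{equation}
Given nonintegral values outside $T$, these equations have a unique integral solution on $T$.

The volume count in the next proof is borrowed from \cite{ABKS}.

\begin{proposition}\label{prop:tiling}
For every $\ell\in\R^E_{>0}$, the map $\Theta\to H^1(G,\R)$ that sends $\theta$ to the class of $(\ell_e\theta_e)_e$ is a homeomorphism. The integral edges of a stable flow contain a spanning tree.
\end{proposition}

\begin{proof}
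Suppose that stable flows $\theta\neq\theta'$ satisfy $\ell_e(\theta'_e-\theta_e)=y_e(t)$. Let $W$ be a directed set of the smallest cone $K_O$ that contains $t$. On every edge entering $W$ we have $\theta'_e>\theta_e$, so $\lfloor\theta_e\rfloor+\lfloor-\theta'_e\rfloor\leq-1$. Hence $\chi_\theta(W)+\chi_{\theta'}(W^c)\leq\chi$, which contradicts (S1). So the map is injective.

Normalize volumes so that $H^1(G,\Z)$ has covolume $1$. By the weighted matrix--tree theorem, the image of $H_1(G,\Z)$ is a lattice of covolume $\sum_T\prod_{e\notin T}\ell_e$. For each spanning tree $T$, the solutions of \eqref{eq:tree} with $0<\theta_e<1$ outside $T$ form an open cube in $\Theta$. Its image has volume $\prod_{e\notin T}\ell_e$.

These cubes embed disjointly in the quotient torus, so their closures cover it. Therefore $\Theta$ is the union of the translates of the closed cubes. Thus $\Theta/H_1(G,\Z)$ is compact and maps bijectively to the torus, and both claims follow.
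\end{proof}

\begin{corollary}\label{cor:trees}
Suppose that the integral edges of $\theta$ form a connected spanning subgraph $H$. For the spanning trees $T\subseteq H$ there are flows $\theta^T$, integral exactly on $T$ and independent of $\sigma$, such that
\[
\mathbf 1[\theta\text{ is stable}]=\sum_T\mathbf 1[\theta^T\text{ is stable}].
\]
\end{corollary}

\begin{proof}
Take $\ell_e=1$ for all $e$, and a general flow $c$. Let $c^T$ be the flow cohomologous to $c$ that vanishes on $T$. It is nonzero on all other edges. Put $\theta^T:=\theta+\epsilon c^T$. The function $\chi_{\theta^T}$ is the same for all small $\epsilon>0$.

The flows $\theta^T$ are distinct and cohomologous, so at most one is stable. If one is, then so is $\theta$, because $\Theta$ is closed. Conversely, let $\theta$ be stable. The stable flow cohomologous to $\theta+\epsilon c$ is close to $\theta$, and it is integral on some spanning tree $T$. So $T\subseteq H$, and this flow agrees with $\theta$ on $T$. It therefore equals $\theta^T$.
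\end{proof}

By Proposition~\ref{prop:tiling}, for each $\ell\in\R^E_{>0}$ there is a unique $t^\sigma(\ell)\in\ft_G$ whose flow of slopes $y_e/\ell_e$ is stable. We now describe this function.

\begin{definition}
A \emph{tree type} $\tau=(\Pi,O,m,T)$ consists of a connected partition $\Pi$, a weighting $(O,m)$ of $G/\Pi$, and a spanning tree $T$ of $G/\Pi$ on which $m_e\geq1$. Let $T^c$ be the set of the other edges of $G/\Pi$. We attach three objects to $\tau$.
\begin{enumerate}
\item The linear map $t_\tau\colon\R^E\to\ft_{G/\Pi}$ defined by $y_e=m_e\ell_e$ for $e\in T$.
\item The cone in $\R^E_{\geq0}$, again denoted $\tau$, where $m_e\ell_e\leq y_e(t_\tau)\leq(m_e+1)\ell_e$ for $e\in T^c$.
\item The flow $\theta_\tau$ that equals $0$ on inner edges, $m_e$ on $T$, and $m_e+\frac12$ on $T^c$.
\end{enumerate}
\end{definition}

For $m\geq0$, define
\begin{equation}\label{eq:kappa}
\kappa_m(y,\ell):=\frac{y}{(y-m\ell)(y-(m+1)\ell)}=\frac{m+1}{y-(m+1)\ell}-\frac m{y-m\ell}.
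\end{equation}

\begin{proposition}\label{prop:subdiv}
The slopes of $t^\sigma$ are bounded. The function $t^\sigma$ extends continuously to $\R^E_{\geq0}$, and on the face $\R^S_{\geq0}$ it is the function $t^\sigma$ of $\Gamma_S$. The cones $\tau$ with $\theta_\tau$ stable are the maximal cones of a subdivision $\Sigma_\Gamma$ of $\R^E_{\geq0}$, and $t^\sigma=t_\tau$ on $\tau$. Finally, for every tree type,
\begin{equation}\label{eq:etau}
\ee(\tau)=\Omega_O(t_\tau)\prod_{e\in T}m_e\prod_{e\in T^c}\big(-\kappa_{m_e}(y_e(t_\tau),\ell_e)\big)\prod_{e\ \mathrm{inner}}\frac1{\ell_e}.
\end{equation}
\end{proposition}

\begin{proof}
An edge of positive slope enters a biconnected set $W$ all of whose entering edges have positive slope. Stability at $W^c$ bounds the sum of these slopes by $\chi_D(W^c)-\sigma(W^c)$. So the graph of $t^\sigma$ is a finite union of cells of the arrangement $y_e=k\ell_e$, $k\in\Z$.

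Consider a point of the closure of the graph at which $\ell$ has support $S$. There $y_e=0$ for $e\notin S$, and the slopes on $S$ form a stable flow on $\Gamma_S$, because stability is a closed condition. By uniqueness, the closure is the graph of the asserted extension. Its cells project to a subdivision.

On a cell, the signs of the $y_e$ determine a pair $(\Pi,O)$. Suppose that the cell projects isomorphically to a full-dimensional cone. Its integral edges connect $G/\Pi$, since otherwise the projection would have a kernel. They contain no cycle of $G/\Pi$, since a cycle would impose a linear relation on $\ell$. So the cell is given by a tree type.

For \eqref{eq:etau}, replace the coordinates $\ell_e$ with $e\in T$ by $t=t_\tau$. The Jacobian is $\prod_{e\in T}m_e$. The cone $\tau$ is now defined by $t\in K_O$, by $\ell_e\geq0$ on inner edges, and by
\[
y_e/(m_e+1)\leq\ell_e\leq y_e/m_e\quad\text{for } e\in T^c,
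\]
with no upper bound if $m_e=0$. Subdivide $K_O$ by orderings, and write each bounded interval as a difference of two half-lines. The resulting cones are simplicial, and the formula follows from \eqref{eq:kappa}.
\end{proof}

\subsection{Residues}
In this subsection $G$ is loopless. For $a\in\Z^V$ of total $\chi$ and an oriented spanning tree $T$, set
\[
\varepsilon_a(W):=\mathbf 1[a(W)<\sigma(W)],\qquad\varepsilon_a(T):=\prod_{e\in T}\varepsilon_a(W_{T,e}).
\]
By (S1) we have $\varepsilon_a(W)+\varepsilon_a(W^c)=1$. If $\sigma$ is classical, then $\varepsilon_a(T)=1$ exactly when the linear form $\phi-a$ lies in the cone spanned by the $y_e$ with $e\in T$.

\begin{definition}\label{def:res}
Let $O$ be an acyclic orientation of $G$, and fix a total order on $E$. With the notation of (F2), define a linear form on $\Q[t][y_e^{-1}:e\in E]$ by
\[
\Res_{O,a}:=\sum_{T\text{ unbroken}}\varepsilon_a(T)\Res_T,
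\]
where all trees are oriented by $O$. For a weighting $(O,m)$, we write $\Res_{O,m}$ for $\Res_{O,a^m}$, where
\[
a^m(v):=\chi_D(\{v\})+\sum_{e^+=v}m_e-\sum_{e^-=v}(m_e+1)
\]
is the Euler characteristic of the line bundle $L_v^m$ of \eqref{eq:Lm}.
\end{definition}

A factor $1/(y_e-c)$ with $c$ independent of $t$ is always expanded in powers of $c$. Only the terms of degree $1-|V|$ in $t$ contribute to the residue.

\begin{lemma}\label{lem:cycle}
Let $H$ and $e_1,\dots,e_k$ be as in (F1), and put $W_{ij}:=W_{H-e_i,e_j}$. For all numbers $o_1,\dots,o_k$,
\[
\sum_i\prod_{j\neq i}\big(\varepsilon_a(W_{ij})-o_j\big)=\prod_j(1-o_j)-\prod_j(-o_j).
\]
\end{lemma}

\begin{proof}
Write $i\prec j$ if $\varepsilon_a(W_{ij})=1$. Since $W_{ji}=W_{ij}^c$, exactly one of $i\prec j$ and $j\prec i$ holds. For distinct $i,j,l$, either $W_{ij},W_{jl},W_{li}$ or their complements partition $V$. By (S2), $\varepsilon_a$ is not constant on the three parts of such a partition. Hence $\prec$ has no $3$-cycle and is a total order. The left side is therefore $\sum_i\prod_{j\prec i}(-o_j)\prod_{j\succ i}(1-o_j)$, which telescopes.
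\end{proof}

\begin{lemma}\label{lem:res}
Let $T$ be any oriented spanning tree. Put $o_e=0$ if $e\in T$ is oriented as in $O$, and $o_e=1$ otherwise. For every polynomial $Q$ and every point $q$,
\[
\Res_{O,a}\frac{Q(t)}{y_T(t-q)}=Q(q)\prod_{e\in T}\big(\varepsilon_a(W_{T,e})-o_e\big).
\]
\end{lemma}

\begin{proof}
The product on the right changes sign when an edge is reversed. It also satisfies the cycle relations of (F1). This follows from Lemma~\ref{lem:cycle}, because $O$ is acyclic and so both values of $o_e$ occur along each cycle. Hence the product defines a linear form on the span of the $1/y_T$. By (F2), this form agrees with $\Res_{O,a}$ on a basis.

Now expand $Q(t)/y_T(t-q)$ in Laurent monomials in the $y_e$ with $e\in T$. The coefficient of $1/y_T$ is $Q(q)$. Every other monomial is a partial derivative of a monomial, so all iterated residues kill it.
\end{proof}

The ring $\Q[t][y_e^{-1}]$ is spanned by the $1/y_T$ and by partial derivatives \cite{BV}. So Lemma~\ref{lem:res} also shows that $\Res_{O,a}$ is independent of the order on $E$.

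\begin{example}
If $G$ has two vertices and all edges point to $w$, then $\Res_{O,a}$ is $\varepsilon_a(\{w\})$ times the coefficient of $1/y_e$.

Next let $G$ be the triangle oriented by $v_1<v_2<v_3$, and put $x=t_{v_2}$ and $y=t_{v_3}-t_{v_2}$. The residue is zero unless $\varepsilon_a(\{v_3\})=\varepsilon_a(\{v_2,v_3\})=1$. In that case it takes the coefficient of $1/xy$. The expansion is in the region $|x|\ll|y|$ if $\varepsilon_a(\{v_2\})=1$, and in the region $|y|\ll|x|$ otherwise.
\end{example}

\begin{lemma}\label{lem:finite}
If $\Res_{O,m}\neq0$, then every directed set $W$ of $O$ satisfies
\begin{equation}\label{eq:destab}
\chi_D(W)+\sum_{e\text{ entering }W}m_e<\sigma(W).
\end{equation}
In particular, there are only finitely many such weightings.
\end{lemma}

\begin{proof}
Let $\theta_e=m_e+\frac12$, so that $\chi_\theta(W)=a^m(W)$ for all $W$. Choose $T$ with $\varepsilon_{a^m}(T)=1$. To solve \eqref{eq:tree} we must increase $\theta$ on every edge of $T$, so there is a stable flow $\theta'\geq\theta$. For a directed set $W$ we get $a^m(W^c)\geq\chi_{\theta'}(W^c)\geq\sigma(W^c)$. By (S1) this is \eqref{eq:destab}. Finiteness follows because every edge enters a directed set.
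\end{proof}

\subsection{A criterion for stability}
We again allow loops. Call a function of $\sigma$ \emph{elementary} if it equals $\varepsilon_a(T)$ for some connected partition $\Pi$, some $a\in\Z^\Pi$ of total $\chi$, and some oriented spanning tree $T$ of $G/\Pi$.

\begin{lemma}\label{lem:linear}
A finite linear relation among elementary functions that holds for all classical stability conditions holds for all stability conditions.
\end{lemma}

\begin{proof}
We use induction on the largest number $k$ of parts that occurs. For $k=1$ the functions are constant.

Fix $(\Pi,a)$ with $|\Pi|=k>1$, and let $\sum_Tc_T\,\varepsilon_a(T)$ be the corresponding part of the relation. View the relation as an identity of functions of $\phi$. Restrict it to a small transversal slice through a general point of the affine subspace where $\phi$ induces $a$ on $\Pi$. The slice has dimension $k-1$.

The function $\varepsilon_a(T)$ becomes the indicator function of the cone spanned by the $y_e$ with $e\in T$. Any term with a different pair $(\Pi',a')$ becomes zero, or the indicator function of a cone cut out by fewer than $k-1$ inequalities. Such a cone contains a line. Taking Laplace transforms gives $\sum_Tc_T/y_T=0$.

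This is a combination of the relations (F1). Replace $1/y_T$ by $\varepsilon_a(T)$ in one of those relations. For every $\sigma$, the result is an elementary function of the coarser partition obtained by contracting the edge or the cycle. For an edge this is the equality $\varepsilon_a(W)+\varepsilon_a(W^c)=1$, and for a cycle it is Lemma~\ref{lem:cycle} with all $o_j=0$. So we can remove all terms with $k$ parts by identities that hold for every $\sigma$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that the integral edges of $\theta$ form a connected spanning subgraph $H$. For a connected partition $\Pi$ of $H$ and an acyclic orientation $O$ of $H/\Pi$, define $a_O\in\Z^\Pi$ by
\[
a_O(U):=\chi_\theta(U)-\#\{\text{edges of $O$ leaving }U\}.
\]
Then, with the residues taken on the graphs $H/\Pi$,
\begin{equation}\label{eq:key}
\mathbf 1[\theta\text{ is stable}]=\sum_{\Pi,O}(-1)^{|\Pi|-1}\Res_{O,a_O}(\Omega_O).
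\end{equation}
\end{proposition}

\begin{proof}
The left side is a linear combination of elementary functions, by Corollary~\ref{cor:trees} and \eqref{eq:tree}. So is the right side, by \eqref{eq:Omega} and Lemma~\ref{lem:res}. By Lemma~\ref{lem:linear}, we may assume that $\sigma$ is classical, given by a general $\phi$. The claim is then a variant of the Brianchon--Gram relation, which we prove directly.

Consider the convex function on $\R^V/\R$
\[
u(t):=\sum_v\big(\chi_\theta(\{v\})-\phi(v)\big)t_v-\sum_{e\in H\text{ not a loop}}\min(t_{e^+},t_{e^-}).
\]
On $K_O$ it is the linear form $a_O-\phi$. At the indicator function of $W$ its value is $\chi_\theta(W)-\phi(W)$. By Lemma~\ref{lem:restr}, $\theta$ is stable if and only if $u\geq0$.

By \eqref{eq:Omega} and Lemma~\ref{lem:res}, $\Res_{O,a_O}(\Omega_O)$ equals $\mathbf 1[\phi-a_O\in K_O^\vee]$. It is therefore $1$ exactly when $u<0$ on $K_O\setminus\{0\}$. So the right side of \eqref{eq:key} is $1$ minus the Euler characteristic of the spherical complex formed by the cones on which $u$ is negative.

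If $\theta$ is stable, this complex is empty. Otherwise it is a deformation retract of $\{u<0\}$, since $u$ is linear on each cone. That set is nonempty and convex, so the Euler characteristic is $1$.
\end{proof}

\subsection{The local formula}
Let $\cP_G$ be the $\Q$-algebra of functions on $\ft_G\times\R^E_{\geq0}$ generated by the $t_v$, the $\ell_e$, and the $(y_e-k\ell_e)_+$ for $k\in\Z$. For $h\in\cP_G$ and a weighting $(O,m)$, let $h_{O,m}$ be the polynomial that agrees with $h$ on the full-dimensional cone $\{m_e\ell_e\leq y_e\leq(m_e+1)\ell_e\}$. Define
\begin{equation}\label{eq:R}
R_\Gamma(h):=(-1)^{|V|-1}\sum_{O,m}\Res_{O,m}\Big(h_{O,m}\,\Omega_O\prod_{e\in E}\kappa_{m_e}(y_e,\ell_e)\Big)\in\Q[\ell],
\end{equation}
and set $R_\Gamma:=0$ if $G$ has a loop. This map is $\Q[\ell]$-linear. To apply $R_{\Gamma_S}$ to $h$, we restrict $t$ to $\ft_{G_S}$ and treat the $\ell_e$ with $e\notin S$ as scalars.

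\begin{proposition}\label{prop:local}
Let $p$ be the toric modification of $\A^E$ given by $\Sigma_\Gamma$. For all $h\in\cP_G$,
\[
p_*\,h(t^\sigma,\ell)=\sum_{S\subseteq E}\ \prod_{e\in S}(-\ell_e)\cdot R_{\Gamma_S}(h).
\]
\end{proposition}

\begin{proof}
Divide both sides by $\prod_{e\in E}\ell_e$. By \eqref{eq:brion}, the left side becomes the sum of $h(t_\tau,\ell)\,\ee(\tau)$ over the tree types with $\theta_\tau$ stable. Here $h(t_\tau,\ell)$ denotes the polynomial that this function defines on $\tau$.

The right side becomes a sum over the connected partitions $\Pi'$ and the weightings $(O',m')$ of $G/\Pi'$, with terms
\[
(-1)^{|\Pi'|-1}\Res_{O',m'}(h_{O',m'}\,\omega),\qquad
\omega:=\Omega_{O'}\prod_{e\in E(G/\Pi')}\big(-\kappa_{m'_e}(y_e,\ell_e)\big)\prod_{e\text{ inner}}\frac1{\ell_e}.
\]

\emph{Step 1: partial fractions.} We work over $\Q(\ell)$. By \eqref{eq:Omega} and \eqref{eq:kappa}, $\omega$ is a linear combination of inverses of products $y_{T_0}\prod_e(y_e-k_e\ell_e)$, where $T_0$ is a spanning tree and all $k_e\geq1$. The $\ell_e$ are independent, so any factors with a common zero have linearly independent linear parts. Partial fractions therefore give
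\[
\omega=\sum_q\omega_q(t-q),
\]
where each $\omega_q$ is a linear combination of fractions $1/y_{T'}$. Each center $q$ satisfies $y_e(q)\in\{0,m'_e\ell_e,(m'_e+1)\ell_e\}$ along some spanning tree. Comparing orders of poles, and using Lemma~\ref{lem:res}, we get
\[
\omega_q(t)=\lim_{\epsilon\to0}\epsilon^{|\Pi'|-1}\omega(q+\epsilon t),\qquad
\Res_{O',m'}(h_{O',m'}\,\omega)=\sum_qh_{O',m'}(q,\ell)\Res_{O',m'}(\omega_q).
\]

\emph{Step 2: computation of $\omega_q$.} The level sets of $q$ form a connected partition $\Pi$ coarser than $\Pi'$. The edges on which $y_e(q)$ is a nonzero integer multiple $m_e\ell_e$ form a spanning tree $T$ of $G/\Pi$. Let $O$ be the restriction of $O'$ to $G/\Pi$, and put $m_e:=m'_e$ on $T^c$.

The pole of $\Omega_{O'}$ at $q$ has order at most $|\Pi'|-|\Pi|$. This order is attained only by the orderings in which every part of $\Pi$ is consecutive. So $\omega_q=0$ unless $O$ is acyclic. If it is, then $\tau=(\Pi,O,m,T)$ is a tree type with $t_\tau=q$, and the leading term of $\Omega_{O'}$ is
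\[
\Omega_O(q)\prod_{U\in\Pi}\Omega_{O'|U}(t).
\]

For an edge of $G/\Pi'$ that is inner for $\Pi$, the value $-\kappa_{m'_e}(0,\ell_e)$ is $1/\ell_e$ if $m'_e=0$, and is zero otherwise. For $e\in T$, the leading term of $-\kappa_{m'_e}$ is $m_e/y_e$ if $m'_e=m_e$, and it is $-m_e/y_e$ if $m'_e=m_e-1$.

Let $H$ consist of $T$ and the inner edges of $\Pi$. These are the integral edges of $\theta_\tau$. Let $O^\sharp$ be the orientation of $H/\Pi'$ obtained from $O'$ by reversing the edges $e\in T$ with $m'_e=m_e-1$. The edges of $T$ are bridges of $H$, so $K_{O^\sharp}$ is a product of rays and of the cones $K_{O'|U}$. Comparing with \eqref{eq:etau}, we find that whenever $\omega_q\neq0$,
\[
\omega_q=\ee(\tau)\,\Omega_{O^\sharp},\qquad a^{m'}=a_{O^\sharp},\qquad h_{O',m'}(q,\ell)=h(t_\tau,\ell).
\]
The last equality holds because $h$ is continuous.

\emph{Step 3: summation.} The right side is now $\sum_\tau\nu(\tau)\,h(t_\tau,\ell)\,\ee(\tau)$, summed over all tree types, where
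\[
\nu(\tau)=\sum_{\Pi',O^\sharp}(-1)^{|\Pi'|-1}\Res_{O',a_{O^\sharp}}(\Omega_{O^\sharp}).
\]
Here $\Pi'$ runs over the connected refinements of $\Pi$, and $O^\sharp$ over the acyclic orientations of $H/\Pi'$.

We compare this with the right side of \eqref{eq:key} for $\theta_\tau$. The two sums differ only at the bridges $e\in T$. In $\nu(\tau)$ a bridge is never contracted, and the residue always uses its orientation from $O$.

Evaluate both sums by \eqref{eq:Omega} and Lemma~\ref{lem:res}. A bridge lies in every spanning tree, so it crosses none of the sets $W_{T',e'}$ with $e'\neq e$. Hence each sum is the product of a common factor and of one factor for each $e\in T$. Write $W=W_{T,e}$, and set
\[
\alpha=\mathbf 1[\chi_{\theta_\tau}(W)<\sigma(W)],\qquad\beta=\mathbf 1[\chi_{\theta_\tau}(W^c)<\sigma(W^c)].
\]
In \eqref{eq:key}, the contraction and the two orientations of $e$ give the factor $1-\alpha-\beta$. In $\nu(\tau)$, the two orientations give $-\alpha-(\beta-1)$. These agree, so $\nu(\tau)=\mathbf 1[\theta_\tau\text{ is stable}]$.
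\end{proof}

\section{Resolution of the identity and its degeneration}

We fix a test family $(C/B,L)$ and a universal stability condition $\sigma$.

\subsection{The resolution}
Subdivisions of the cones $\R^E_{\geq0}$ that are compatible with contractions and automorphisms define a toroidal modification $X\to B$. Adding a coordinate $z\geq0$ gives in the same way a modification $X\to B\times\A^1$.

A \emph{twist} on $X$ is a compatible collection $t$ of continuous maps from these cones to the spaces $\ft_G$, subject to two conditions on each cone of the subdivision. First, $t$ is integral and linear. Second, for each edge there is $k\in\Z$ with $k\ell_e\leq y_e\leq(k+1)\ell_e$.

The curve $C\times_BX$ is normal. Let $I_t$ be the sheaf of rational functions on it that are regular over the interior and satisfy the following condition: over the boundary divisor with primitive ray generator $\varrho$, they vanish to order at least $t_v(\varrho)$ along the component $v$. Put $F_t:=L\otimes I_t$.

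At a smooth point of the component $v$, the sheaf $I_t$ is generated by $x^{t_v}$. At a node $e$, the curve has the toric model $u_+u_-=x^{\ell_e}$, with $u_\pm$ a coordinate on the branch at $e^\pm$. The monomial $u_+^jx^\varphi$ lies in $I_t$ if and only if $\varphi\geq t_{e^+}$ and $\varphi+j\ell_e\geq t_{e^-}$ on the cone. Hence, in this model, $I_t$ is free over the base, with basis
\begin{equation}\label{eq:basis}
b_j:=u_+^j\,x^{\max(t_{e^+},\,t_{e^-}-j\ell_e)},\qquad j\in\Z.
\end{equation}
It is generated by $b_{-k}$ and $b_{-k-1}$, and it is isomorphic to the ideal $(u_-,x^{y_e-k\ell_e})$. So $F_t$ is a family of sheaves.

At a point of $X$, let $\theta$ be the flow of slopes $y_e/\ell_e$ at an interior point of the corresponding cone. By \eqref{eq:basis}, the fiber $F$ of $F_t$ is locally free exactly at the integral edges. On the branch at $e^+$, its sections are sections of $L$ with a pole of order at most $\lfloor\theta_e\rfloor$. Therefore $\chi(F_W)=\chi_\theta(W)$.

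By Proposition~\ref{prop:subdiv}, the subdivisions $\Sigma_\Gamma$ define a proper birational morphism $p\colon\widetilde B\to B$, and $t^\sigma$ is a twist on $\widetilde B$. We write $F_\sigma:=F_{t^\sigma}$.

\begin{proposition}\label{prop:resolution}
The morphism $p$ resolves $\aj_L\colon B\dashrightarrow\Jb(\sigma)$, and
\[
\aj_L^*\,\w^r_d(\sigma)=p_*\big(\Delta^r_d(-R^\bullet\pi_*F_\sigma)\cap[\widetilde B]\big).
\]
\end{proposition}

\begin{proof}
The family $F_\sigma$ is $\sigma$-stable, and it agrees with $L$ over the interior. By Lemma~\ref{lem:stab}, its direct image on the stabilization defines a morphism $\widetilde B\to\Jb(\sigma)$ and has the same derived pushforward as $F_\sigma$. Since $\widetilde B$ maps birationally onto the closure of the graph of $\aj_L$, the formula follows.
\end{proof}

\subsection{The degeneration}

\begin{construction}
On $\R^E_{\geq0}\times\R_{\geq0}$, define
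\[
\tilde t(\ell,z):=t^\sigma\big(((\ell_e-z)_+)_{e\in E}\big).
\]
Cut this cone along the hyperplanes $\ell_e=z$. Then cut along the preimages of the cones of $\Sigma_\Gamma$ under $(\ell,z)\mapsto((\ell_e-z)_+)_e$. Finally, cut along the loci $y_e(\tilde t)=k\ell_e$ for $k\in\Z$. The slopes are bounded, so the result is a finite subdivision.

These subdivisions are compatible. They define a modification $\mathcal B\to B\times\A^1$, on which $\tilde t$ is a twist.
\end{construction}

The fiber of $(\mathcal B,F_{\tilde t})$ over $1\in\A^1$ is $(\widetilde B,F_\sigma)$. We now describe the fiber $\mathcal B_0$ over $0$.

Let $\Lambda_\Gamma$ be the set of vertices of the slice $z=1$ that lie in $\R^E_{>0}$. Each $\lambda\in\Lambda_\Gamma$ gives a divisor $Y_\lambda$ in the toric modification of $\A^E\times\A^1$. It lies over the origin, so it is complete. Let $\mu_\lambda$ be its multiplicity in the fiber over $0\in\A^1$. Let $\cY_\lambda\to B_\Gamma$ be the $Y_\lambda$-bundle associated with the $\mathbb G_m^E$-torsor of normal directions.

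\begin{lemma}\label{lem:fiber}
There are proper maps $\iota_\lambda\colon\cY_\lambda\to\mathcal B_0$ over $f_\Gamma$ such that
\[
[\mathcal B_0]=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{\lambda\in\Lambda_\Gamma}\mu_\lambda\,\iota_{\lambda*}[\cY_\lambda].
\]
At each point of $\cY_\lambda$, the twist $\tilde t$ takes a single value on all the components of each $C_v$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be a graph with edge set $E'\supseteq E$ that contracts to $\Gamma$. Near $\lambda\in\R^{E'}_{\geq0}$ we have $\ell_e<z$ for all $e\notin E$. There $\tilde t$ is pulled back from $\Gamma$, and $y_e(\tilde t)=0$ for $e\notin E$. This proves the last statement.

It also shows that, near $\lambda$, the subdivision for $\Gamma'$ is the product of the subdivision for $\Gamma$ with $\R^{E'\setminus E}_{\geq0}$. So in the toric model of $\Gamma'$, the divisor of $\lambda$ is
\begin{equation}\label{eq:product}
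Y_\lambda\times\A^{E'\setminus E}.
\end{equation}
Every vertex of the slice for $\Gamma'$ arises in this way, with $E$ its support.

The stack $\mathcal B$ is \'etale locally a smooth pullback of these models. Changing the local equations of the nodes by units acts on $Y_\lambda$ through $\mathbb G_m^E$, so over $B_\Gamma$ the divisors \eqref{eq:product} glue to $\cY_\lambda$. The factor $1/|\Aut\Gamma|$ accounts for the degree of $f_\Gamma$.
\end{proof}

\subsection{Characteristic classes on the special fiber}
Fix a characteristic class $\gamma$ and a graph $\Gamma$. Make $A:=A^*(B_\Gamma)$ into a $\Q[\ell]$-algebra by $\ell_e\mapsto\Psi_e$.

Let $\cT_{v_1}$ be trivial, and let $\cT_v$ for $v\neq v_1$ be independent universal line bundles, with first Chern classes $t_v$. As usual, they are approximated by the bundles $\cO(1)$ on a product of large projective spaces. For an orientation of the edges that are not loops, and for any integers $m_e$, define
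\begin{equation}\label{eq:gammam}
\gamma_m(t):=\gamma\Big(\bigoplus_{v}L^m_v\otimes\cT_v\Big)\in A[t].
\end{equation}
Here $L_v^m$ is given by \eqref{eq:Lm} and is pushed forward to $C$. Reversing $e$ and replacing $m_e$ by $-1-m_e$ does not change this sheaf.

\begin{proposition}\label{prop:glue}
For every large $N$ there is $h\in A\otimes_{\Q[\ell]}\cP_G$ with the following properties.
\begin{enumerate}
\item For every weighting with all $m_e<N$, we have $h_{O,m}=\gamma_m(t)$.
\item For every $\lambda\in\Lambda_\Gamma$, we have $\iota_\lambda^*\gamma(F_{\tilde t})=h(\tilde t,\ell)$ on $\cY_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^\circ$ be the set of edges that are not loops, with a fixed orientation.

\emph{Step 1: gluing.} For $k\in\Z^{E^\circ}$, put
\[
M_v:=L|_{C_v}\Big(\sum_{e^+=v}k_eP^+_e-\sum_{e^-=v}k_eP_e^-\Big)\otimes\cT_v,
\]
and let $M_e^\pm$ be the fiber of $M_{e^\pm}$ at $P^\pm_e$. Then $c_1(M^+_e)-c_1(M_e^-)=y_e-k_e\Psi_e$.

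Given line subbundles $\cN_e\subset M_e^+\oplus M_e^-$, the sections of $\bigoplus M_v$ whose values lie in the $\cN_e$ form a family of sheaves $F_\cN$ on $C$. Let $\zeta_e:=c_1(\cN_e)-c_1(M_e^-)$. The choices of $\cN$ form a $(\mathbb P^1)^{E^\circ}$-bundle, so the projective bundle formula gives a universal expression
\begin{equation}\label{eq:multi}
\gamma(F_\cN)=\sum_{S\subseteq E^\circ}\gamma_{k,S}\prod_{e\in S}\zeta_e,\qquad\gamma_{k,S}\in A[t].
\end{equation}

The choice $\cN_e=M_e^-$ has $\zeta_e=0$ and corresponds to $m_e=k_e-1$ in \eqref{eq:gammam}. The choice $\cN_e=M^+_e$ has $\zeta_e=y_e-k_e\Psi_e$ and corresponds to $m_e=k_e$. Hence
\[
\gamma_{k,S}\prod_{e\in S}(y_e-k_e\Psi_e)
\]
is the iterated forward difference of $m\mapsto\gamma_m$ in the directions $S$, at the point $(k_e-1)_e$.

\emph{Step 2: interpolation.} Define
\[
h:=\sum_{S\subseteq E^\circ}\sum_j\gamma_{j,S}\prod_{e\in S}(y_e-j_e\ell_e)_+,
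\]
where $j_e=1-N$ for $e\notin S$, and $1-N\leq j_e\leq N$ for $e\in S$. Let $m\in[-N,N]^{E^\circ}$ be integral. Replace $(y_e-j_e\ell_e)_+$ by $y_e-j_e\Psi_e$ when $j_e\leq m_e$, and by $0$ otherwise. By Step~1, the sum then telescopes to $\gamma_m$. This proves (1).

Now let $|k_e|<N$ for all $e$. On the region where all $|y_e-k_e\ell_e|\leq\ell_e$, the function $h$ is a polynomial over $A[t]$ of degree at most one in each $(y_e-k_e\ell_e)_+$. It takes the same values as \eqref{eq:multi} when each of these variables is set to $0$ or to $y_e-k_e\Psi_e$. The elements $y_e-k_e\Psi_e$ are not zero divisors in $A[t]$. So on this region $h$ equals \eqref{eq:multi} with $\zeta_e=(y_e-k_e\ell_e)_+$.

\emph{Step 3: the sheaf on $\cY_\lambda$.} Choose $k$ with $|y_e-k_e\ell_e|<\ell_e$ at $\lambda$. The weak inequalities then hold on all cones that contain $\lambda$. Take $\cT_v:=\cO\langle\tilde t_v\rangle$. By Lemma~\ref{lem:fiber}, away from the nodes in $E^\circ$ the sheaf $\iota_\lambda^*F_{\tilde t}$ equals $L\otimes\cT_v$ on $C_v$.

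At $e\in E^\circ$ we use the basis \eqref{eq:basis}. A regular monomial $x^\varphi$ vanishes on $\cY_\lambda$ if $\varphi(\lambda)>0$. So the $b_j$ with $j>-k_e$ vanish on the branch at $e^-$, and they span the sections of $M_{e^+}$ that vanish at $P_e^+$. The symmetric statement holds for $j<-k_e$. The remaining element is
\[
b_{-k_e}=x^{(k_e\ell_e-y_e)_+}\cdot u_+^{-k_e}x^{\tilde t_{e^+}}=x^{(y_e-k_e\ell_e)_+}\cdot u_-^{k_e}x^{\tilde t_{e^-}}.
\]
On each cone one of the two leading factors equals $1$. Thus $b_{-k_e}$ spans a line subbundle $\cN_e$ of $M_e^+\oplus M_e^-$, isomorphic to $M_e^-\otimes\cO\langle(y_e-k_e\ell_e)_+\rangle$, and $\iota_\lambda^*F_{\tilde t}=F_\cN$. Now (2) follows from Step~2.
\end{proof}

\section{Wall--crossing formulas}

\begin{theorem}\label{thm:main}
Let $(C/B,L)$ be a test family, $\sigma$ a universal stability condition, and $\gamma$ a characteristic class. Then, in $A^*(B)$,
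\begin{equation}\label{eq:main}
p_*\big(\gamma(F_\sigma)\cap[\widetilde B]\big)=\sum_{\Gamma,O,m}\frac{(-1)^{|V|-1}}{|\Aut\Gamma|}\,f_{\Gamma*}\Res_{O,m}\Big(\gamma_m(t)\,\Omega_O\prod_{e\in E}\kappa_{m_e}(y_e,\Psi_e)\Big).
\end{equation}
The sum is over the isomorphism classes of loopless $\Gamma$, and over the finitely many weightings that satisfy \eqref{eq:destab} for all directed sets. The graph with one vertex contributes $\gamma(L)$.
\end{theorem}

\begin{proof}
For every $\Gamma$, define a $\Q[\ell]$-linear map $I_\Gamma\colon\cP_G\to\Q[\ell]$ by the $\mathbb G_m^E$-equivariant integrals
\[
I_\Gamma(h):=\sum_{\lambda\in\Lambda_\Gamma}\mu_\lambda\int_{Y_\lambda}h(\tilde t,\ell).
\]
We claim that $I_\Gamma=R_\Gamma$.

In the toric model of $\Gamma$, push $h(\tilde t,\ell)$ forward to $\A^E\times\A^1$. Its restrictions over $1$ and over $0$ agree in the $\mathbb G_m^E$-equivariant Chow ring of $\A^E$. By \eqref{eq:product}, this says that
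\[
p_*\,h(t^\sigma,\ell)=\sum_{S\subseteq E}\ \prod_{e\in S}(-\ell_e)\cdot I_{\Gamma_S}(h).
\]
Compare this with Proposition~\ref{prop:local}. By induction on $|E|$, the terms with $S\neq E$ agree. Dividing by $\prod_{e\in E}(-\ell_e)$ proves the claim.

Now push $\gamma(F_{\tilde t})\cap[\mathcal B]$ forward to $B\times\A^1$, and again compare the restrictions over $1$ and $0$. The first is the left side of \eqref{eq:main}. By Lemma~\ref{lem:fiber} and Proposition~\ref{prop:glue}(2), the second is
\[
\sum_\Gamma\frac1{|\Aut\Gamma|}\,f_{\Gamma*}\big((\mathrm{id}\otimes I_\Gamma)(h_\Gamma)\big),
\]
where $h_\Gamma$ is the element given by that proposition. Here we used the projection formula, and the fact that pushforward along $\cY_\lambda\to B_\Gamma$ is the equivariant integral over $Y_\lambda$ evaluated at $\ell_e=\Psi_e$.

Replace $I_\Gamma$ by $R_\Gamma$, and take $N$ larger than all the weights allowed by Lemma~\ref{lem:finite}. Then \eqref{eq:R} and Proposition~\ref{prop:glue}(1) give the right side of \eqref{eq:main}.
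\end{proof}

\begin{corollary}\label{cor:BN}
For all universal stability conditions $\sigma_1,\sigma_2$ and all $r\geq0$ with $g-d+r>0$, the difference $\w^r_d(\sigma_1)-\Id^*\w^r_d(\sigma_2)$ is given by \eqref{eq:intro}, with the residues taken with respect to $\sigma_2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:resolution} to $B=\Jb(\sigma_1)$ and $\sigma=\sigma_2$. The graph with one vertex contributes $\w^r_d(\sigma_1)$.
\end{proof}

The entries of the determinant in \eqref{eq:intro} are read off from
\[
c\Big(\sum_vF^m_v\otimes\cT_v\Big)=\prod_v\sum_{j\geq0}c_j(F^m_v)\,(1+t_v)^{-a^m(v)-j}.
\]
For $\w_d:=\w^0_d$, expanding \eqref{eq:kappa} in powers of $\Psi_e$ gives the coefficient of each decorated stratum.

\begin{corollary}\label{cor:r0}
For $d<g$, the difference $\w_d(\sigma_1)-\Id^*\w_d(\sigma_2)$ equals
\[
\sum_{\substack{\Gamma,O,m\\|V|\geq2}}\frac{(-1)^{|V|}}{|\Aut\Gamma|}\sum_{\sum j_v+\sum k_e=g-d-|E|}b(j,k)\cdot f_{\Gamma*}\Big(\prod_vc_{j_v}(F^m_v)\prod_e\Psi_e^{k_e}\Big),
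\]
where
\[
b(j,k):=\prod_e\big((m_e+1)^{k_e+1}-m_e^{k_e+1}\big)\cdot\Res_{O,m}\frac{\Omega_O\prod_v(1+t_v)^{-a^m(v)-j_v}}{\prod_ey_e^{k_e+1}}.
\]
\end{corollary}

The numbers $b(j,k)$ are integers, because each $t_v$ and each $y_e$ is a combination with coefficients $0,\pm1$ of the coordinates of any spanning tree.

\subsection{The case of one hyperplane}
Two polarizations on opposite sides of a hyperplane satisfy $|\sigma_1-\sigma_2|\leq1$. Under this weaker assumption the formula already simplifies.

\begin{corollary}
If $|\sigma_1(W)-\sigma_2(W)|\leq1$ for all $W$, then only stable graphs with $m=0$ contribute to \eqref{eq:intro}. The product over the edges is then $\prod_e(y_e-\Psi_e)^{-1}$.
\end{corollary}

\begin{proof}
Exceptional vertices are nonseparating and have degree $1$. So \eqref{eq:destab} fails when $W$ or $W^c$ is a single exceptional vertex. In particular, in a nonzero term some edge enters each exceptional vertex.

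For any other directed set $W$, the difference $\chi_D(W)-\sigma_1(W)$ is at least the number of exceptional vertices of $W$ adjacent to $W^c$. By \eqref{eq:destab}, each edge entering $W$ has weight $0$ and a nonexceptional head. Since every edge enters a directed set, the result follows.
\end{proof}

\subsection{Two vertices and low codimension}
Let $G$ have two vertices, with all edges pointing to $Y$. Write $g_Y$ and $d_Y$ for the genus and degree of $Y$, and $|m|:=\sum m_e$. The weights that contribute are those with $|m|<\sigma_2(Y)-(d_Y+1-g_Y)$. We may tensor all the $\cT_v$ by one line bundle, so we may assume that $t$ vanishes at the other vertex. Then
\[
b(j,k)=\binom{g_Y-d_Y-|m|-j_Y-1}{|E|+\sum k_e}\prod_e\big((m_e+1)^{k_e+1}-m_e^{k_e+1}\big).
\]
For $m=0$, the sum over the $k_e$ produces complete homogeneous polynomials in the $\Psi_e$. This is the expression in the theorem in the introduction of \cite{AP}.

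For $d=g-1$ only graphs with one edge contribute, and the sum over $m$ gives
\[
\w_{g-1}(\sigma_1)-\Id^*\w_{g-1}(\sigma_2)=\sum_{\{Y,Y^c\}}\left(\binom{\sigma_1(Y)}2-\binom{\sigma_2(Y)}2\right)\delta_Y .
\]
Here $\delta_Y$ runs over the boundary divisors with a separating node. For classical conditions this recovers the wall--crossing formula of \cite{KP17}.

\subsection{Pullbacks via Abel--Jacobi sections}
Let $L=\omega_\pi^k(\sum d_ip_i)$ have degree $d$ on the universal curve over $\Mb_{g,n}$.

\begin{corollary}\label{cor:AJ}
For every $\sigma$, the pullback of $\w^r_d(\sigma)$ along $\aj_L\colon\Mb_{g,n}\dashrightarrow\Jb(\sigma)$ equals
\[
\sum_{G,O,m}\frac{(-1)^{|V|-1}}{|\Aut G|}\,f_{G*}\Res_{O,m}\Big(\Delta^r_d\Big(\sum_vF^m_v\otimes\cT_v\Big)\,\Omega_O\prod_e\kappa_{m_e}(y_e,\psi_e^++\psi^-_e)\Big).
\]
The sum is over the loopless stable graphs and their weightings, and
\[
L_v^m=\omega_{\pi_v}^k\Big(\sum_{p_i\in C_v}d_ip_i+\sum_{e^+=v}(k+m_e)P_e^++\sum_{e^-=v}(k-m_e-1)P_e^-\Big).
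\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:resolution} to $B=\Mb_{g,n}$.
\end{proof}

Each $F_v^m$ is pulled back from the factor of $\Mb_G$ indexed by $v$, where its Chern character is given by \cite[Theorem~1]{PRvZ}. So Corollary~\ref{cor:AJ} expresses the pullback in the standard tautological generators. For $k=d=r=0$ and a classical condition for which the trivial bundle is stable, it computes the double ramification cycle, by \cite{HKP}.

\begin{example}
We test the formula in a case with nonzero weights. Take $(g,n,d)=(1,2,-1)$, the condition $\sigma$ that vanishes on all biconnected sets of stable graphs, and $L=\cO(ap_1-(a+1)p_2)$ with $a\geq1$. Stable sheaves have no sections, so $\w_{-1}(\sigma)=0$.

Besides the trivial graph, only the graph with two rational vertices joined by two edges contributes. The formula predicts
\[
\int_{\Mb_{1,2}}c_2(-R^\bullet\pi_*L)=\frac12\sum_{m_1+m_2<a}\binom{a-m_1-m_2}2=\frac12\binom{a+2}4.
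\]
On $\Mb_{1,2}$ we have $\psi_1=\psi_2=:\psi$ and $\int\psi^2=\int\lambda_1\psi=\frac1{24}$. Adding the marked points one at a time gives
\[
c(-R^\bullet\pi_*L)=(1-\lambda_1)\prod_{j=1}^a\frac{1+j\psi}{1-j\psi}.
\]
The part of degree $2$ has integral $(a+2)(a+1)a(a-1)/48$, in agreement with the prediction.
\end{example}

\end{document}
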